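\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\so}{\mathfrak{so}}

\title{Semistability of the logarithmic sheaves\\ of Linial arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The roots of the characteristic polynomial of an extended Linial
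arrangement share a common real part. This ``Riemann hypothesis'' was
predicted by Postnikov and Stanley and has been established type by type.

We prove its counterpart for logarithmic vector fields: the logarithmic
sheaf is slope semistable, and it splits into equal line bundles on a
general conic. This holds for all root systems and all parameters, and
more generally for a large class of deformations of finite Coxeter
arrangements. As a consequence, the real parts of the roots are, up to
sign, the Harder--Narasimhan slopes of the sheaf. This extends Terao's
factorization theorem to these non-free arrangements.

The proof is case-free. It rests on a positivity property of large
circles in the Coxeter plane.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The polynomial vector fields tangent to an affine arrangement $\A$ in
$\C^\ell$ form a reflexive sheaf $\E(\A)$ of rank $\ell$ on $\PP^\ell$
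(see \S\ref{subsec:sheaf}). The cone of $\A$ is free exactly when
$\E(\A)\cong\bigoplus_j\cO(-d_j)$. In that case Terao's factorization
theorem \cite{ter-fac} gives $\chi(\A,t)=\prod_j(t-d_j)$, so the roots of
the characteristic polynomial have a geometric meaning. Without freeness
the roots need not be real, and this interpretation is lost.

Let $\Phi$ be the root system of an irreducible finite reflection group
$W$ acting on a Euclidean space $V$ of dimension $\ell\geq2$. Fix a
positive system $\Phi^+$, and write $h$ for the Coxeter number. A finite
nonempty set $S\subset\C$ defines the arrangement
\[
\A_\Phi^S=\{H_{\alpha,s}\mid\alpha\in\Phi^+,\ s\in S\},\qquad
H_{\alpha,s}=\{x\in V_\C\mid(\alpha,x)=s\}.
\]
For crystallographic $\Phi$ and an interval of integers $S=[a,b]$, these
are the truncated affine Weyl arrangements. The extended Catalan
($S=[-k,k]$) and Shi ($S=[1-k,k]$) arrangements have free cones
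\cite{yos-char}. For the extended Linial arrangements ($S=[1,m]$) and
their shifts, the roots are arranged differently.

\begin{theorem}[{\cite{ps,ath,yos-worp,yos-exc,tam}}]\label{thm:RH}
Let $\Phi$ be crystallographic, $a\leq1\leq b$ and $a+b\geq1$. Then all
roots of $\chi(\A_\Phi^{[a,b]},t)$ have real part $(b-a+1)h/2$.
\end{theorem}

Postnikov and Stanley conjectured this statement and proved it in type
$A$, and Athanasiadis treated the other classical types. For the
exceptional types, Yoshinaga \cite{yos-exc} settled the Linial
arrangements with $m\gg0$, and Tamura finished the proof. In
\cite{yos-surv}, Yoshinaga proposed that the properties of these
polynomials should come from properties of the logarithmic modules. This
paper identifies and proves a property of the sheaf that corresponds to
Theorem \ref{thm:RH}.

\subsection{Main results}

The slope of a torsion-free sheaf $\F$ on $\PP^\ell$ is
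$c_1(\F)/\operatorname{rank}\F$. The sheaf is \emph{semistable}
(\emph{stable}) if every nonzero subsheaf of smaller rank has slope at
most (less than) that of $\F$. The \emph{Harder--Narasimhan slopes} of
$\F$ are the slopes of the semistable quotients of its Harder--Narasimhan
filtration, each repeated according to the rank. For
$\bigoplus_j\cO(-d_j)$ they are the numbers $-d_j$. They are therefore a
substitute for the exponents when freeness fails, and they all coincide
if and only if $\F$ is semistable.

\begin{theorem}\label{thm:main}
Let $\Phi$ be as above, not necessarily crystallographic. Let
$S\subset\C$ have $M$ elements, and put $\E=\E(\A_\Phi^S)$. Assume that
$M$ is even or that $\sum_{s\in S}s\neq0$. Then the following hold.
\begin{itemize}
\item[(1)] The restriction of $\E$ to a general conic is
$\cO_{\PP^1}(-Mh)^{\oplus\ell}$.
\item[(2)] If $Mh$ is even, the restriction of $\E$ to a general line is
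$\cO_{\PP^1}(-Mh/2)^{\oplus\ell}$.
\item[(3)] $\E$ is semistable of slope $-Mh/2$.
\end{itemize}
\end{theorem}

The only intervals of integers excluded here are the Catalan intervals
$[-k,k]$, and for them the conclusion is false. Combining the theorem
with the known results, we obtain one statement that covers the Catalan,
Shi and Linial arrangements together.

\begin{corollary}\label{cor:real}
Let $\Phi$ be crystallographic, and let $a\leq b$ be integers with
$a\leq1$ and $b\geq-1$. The real parts of the roots of
$\chi(\A_\Phi^{[a,b]},t)$, counted with multiplicity, are the negatives
of the Harder--Narasimhan slopes of $\E(\A_\Phi^{[a,b]})$.
\end{corollary}

For even parameters we can go beyond semistability.

\begin{theorem}\label{thm:stable}
Let $\Phi$ be crystallographic of rank $\ell\geq3$. If $k\geq0$ and
$m\geq2$ is even, then $\E(\A_\Phi^{[1-k,k+m]})$ is stable.
\end{theorem}

The closest earlier work concerns small rank. Abe \cite{abe-a2,abe-b2}
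studied stability for families of deformations of types $A_2$ and $B_2$.
Abe, Faenzi and Vall\`es \cite{afv} obtained Steiner bundles in type
$A_2$. Abe and Faenzi \cite{af} computed resolutions in types $B_2$ and
$A_3$, and the projective dimension for the intervals $[-j,j+2]$ in the
simply-laced types.

For even $M$, Theorem \ref{thm:main} can also be deduced by restricting
to the hyperplane at infinity and applying Terao's theorem on Coxeter
multiarrangements \cite{ter-multi}. The substance of the theorem is the
case of odd $M$, which includes the ordinary Linial arrangement. There
the multiarrangement at infinity is the one that arises from a Catalan
arrangement, and it is not semistable.

Our results do not give a new proof of Theorem \ref{thm:RH}, which is
used in Corollary \ref{cor:real}. We also leave open which of the
sheaves with odd $M$ are stable.

\subsection{What makes the slopes agree?}\label{subsec:key}

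The mechanism is an inequality for trigonometric polynomials. For
$n\in\Z$, let $\T_n$ be the complex span of the functions
$\ee^{\ii\nu\phi}$ with $\nu=-\frac n2,-\frac n2+1,\dots,\frac n2$, and
let $\T_n=0$ if $n<0$. Note that $\T_{n-2}\subset\T_n$. For $f\in\T_n$,
let $f^*(\phi)=\overline{f(-\bar\phi)}$. This is the element of $\T_n$
with conjugate coefficients. Put
\[
\phi_c=\frac{(2c+1)\pi}{2h}\quad(c\in\Z),\qquad
\eta_c=\begin{cases}1&(0\leq c<h),\\-1&(h\leq c<2h).\end{cases}
\]

\begin{lemma}\label{lem:key}
Let $\kappa\in\{0,1\}$ and $0\neq f\in\T_{h-3-\kappa}$. Set
$g(\phi)=(\cos\phi)^\kappa f(\phi)f^*(\phi)$. Then both sums
\[
\Lambda_r=\sum_{\substack{0\leq c<2h\\ c\equiv r\bmod2}}
(-1)^c\eta_c\,g(\phi_c)\qquad(r=0,1)
\]
have positive real part.
\end{lemma}

\begin{proof}
The function $g$ is a real linear combination of the
$\ee^{\ii\nu\phi}$ with $\nu\in\Z$ and $|\nu|<h$. The substitution
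$c\mapsto2h-1-c$ changes the parity of $c$, preserves $(-1)^c\eta_c$, and
conjugates $g(\phi_c)$. Thus $\Lambda_1=\overline{\Lambda_0}$, and it
suffices to show that $\Lambda_0+\Lambda_1>0$.

For $\nu\in\Z$ with $|\nu|<h$, summing a geometric series gives
\[
\sum_{c=0}^{2h-1}(-1)^c\eta_c\,\ee^{\ii\nu\phi_c}
=\frac{1-(-1)^{h+\nu}}{\cos(\pi\nu/2h)}
=\bigl(1-(-1)^{h+\nu}\bigr)\frac h\pi
\int_\R\frac{\ee^{-\nu y}}{\cosh hy}\,dy.
\]
By linearity,
\[
\Lambda_0+\Lambda_1=\frac h\pi\int_\R
\frac{g(\ii y)-(-1)^hg(\pi+\ii y)}{\cosh hy}\,dy.
\]
We have $f^*(\ii y)=\overline{f(\ii y)}$. Since
$f(\phi-2\pi)=(-1)^{h-1-\kappa}f(\phi)$, we also have
$f^*(\pi+\ii y)=(-1)^{h-1-\kappa}\overline{f(\pi+\ii y)}$. The numerator
of the integrand is therefore
\[
(\cosh y)^\kappa\bigl(|f(\ii y)|^2+|f(\pi+\ii y)|^2\bigr),
\]
and the integral is positive.
\end{proof}

We shall restrict $\E$ to a circle of large radius in the Coxeter plane.
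At infinite radius and for odd $M$, the restriction has sections of too
small a degree. We compute the first-order obstruction to keeping such a
section at finite radius. It is $\sum_{s\in S}s$ times a positive
combination of the sums in Lemma \ref{lem:key}, where the signs $\eta_c$
record which roots are positive. So these sections disappear as soon as
$S$ is off center.

The paper is arranged as follows. In \S\ref{sec:pre} we reduce Theorem
\ref{thm:main} to a linear problem for trigonometric polynomials. In
\S\ref{sec:limit} we analyze that problem near infinite radius. The
dihedral case with $S=\{1\}$ is worked out in \S\ref{sec:toy} as an
illustration. The main results are proved in \S\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

Throughout, $M=\#S$ and $\sigma=\sum_{s\in S}s$. The inner product is
extended bilinearly to $V_\C$.

\subsection{Logarithmic sheaves and rational curves}\label{subsec:sheaf}

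Let $[x:z]$ be homogeneous coordinates on
$\PP^\ell=\PP(V_\C\oplus\C)$, and put
\[
P_\alpha(x,z)=\prod_{s\in S}\bigl((\alpha,x)-sz\bigr)\qquad
(\alpha\in\Phi^+).
\]
The sheaf $\E=\E(\A_\Phi^S)$ is the subsheaf of $\cO\otimes V_\C$
consisting of those $\theta$ for which $P_\alpha$ divides
$(\alpha,\theta)$ for every $\alpha\in\Phi^+$. It is associated with the
graded module of logarithmic derivations of the cone that annihilate $z$.
The sheaf $\E(\A)$ of any other affine arrangement is defined in the same
way. Since $\#\Phi^+=\ell h/2$, we have $c_1(\E)=-M\ell h/2$.

Let $U\subset\PP^\ell$ be the open set of points $p$ such that the roots
$\alpha\in\Phi^+$ with $P_\alpha(p)=0$ are linearly independent. Its
complement has codimension at least two. Given $p\in U$, complete these
roots to a basis of linear forms on $V_\C$. In the corresponding
coordinates, and near $p$,
\begin{equation}\label{eq:local}
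\E=\bigoplus_{P_\alpha(p)=0}P_\alpha\cO\ \oplus\ \cO\oplus\dots\oplus\cO.
\end{equation}
Thus $\E$ is locally free on $U$. Let $\gamma:\PP^1\to U$ be a morphism
with $\gamma^*P_\alpha\neq0$ for all $\alpha$. By (\ref{eq:local}),
\begin{equation}\label{eq:pull}
\gamma^*\E=\{\theta\in\cO_{\PP^1}\otimes V_\C\mid
\gamma^*P_\alpha\text{ divides }(\alpha,\theta)
\text{ for all }\alpha\in\Phi^+\}.
\end{equation}
The following criterion is standard.

\begin{lemma}\label{lem:test}
Suppose $\gamma^*\E\cong\cO(-n)^{\oplus\ell}$ for one morphism
$\gamma:\PP^1\to U$ of degree $d>0$. Then the same holds for a general
morphism $\PP^1\to\PP^\ell$ of degree $d$, and $\E$ is semistable.
\end{lemma}

\begin{proof}
The morphisms of degree $d$ form an irreducible variety. Having image in
$U$ is an open condition. For such morphisms $\gamma^*\E$ has degree
$-\ell n$, so the required splitting is equivalent to the open condition
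$H^0((\gamma^*\E)(n-1))=0$. This proves the first claim.

A saturated subsheaf $\F\subset\E$ of rank $r$ is a subbundle outside a
set of codimension two, and a general $\gamma$ avoids that set. Hence
$d\,c_1(\F)=\deg\gamma^*\F\leq-rn$, whereas $d\,c_1(\E)=-\ell n$.
\end{proof}

\subsection{Coxeter orbits of roots}\label{subsec:orbits}

We use the classical description of the roots by a bipartite Coxeter
element, due to Coxeter and Steinberg; see \cite{ste} and
\cite[Ch.~V, \S6 and its exercises]{bour}.

Let $\Delta$ be the set of unit vectors in the directions of the simple
roots, and let $r_\delta$ be the length of the simple root in the
direction $\delta\in\Delta$. Split $\Delta=\Delta_0\sqcup\Delta_1$ into
two sets of mutually orthogonal vectors. For $c\in\Z$, write $\Delta_c$
for $\Delta_{c\bmod2}$, and let $\tau_c$ be the product of the
reflections in the elements of $\Delta_c$. Define
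\[
\beta_{c,\delta}=\tau_0\tau_1\cdots\tau_{c-1}(\delta)\qquad
(c\geq0,\ \delta\in\Delta_c).
\]
These vectors are periodic in $c$ with period $2h$, so we may allow any
$c\in\Z$. For fixed $c$ they are mutually orthogonal. We need two facts.
\begin{itemize}
\item[(a)] The vectors $r_\delta\beta_{c,\delta}$ with $0\leq c<h$ are
the positive roots, and those with $h\leq c<2h$ are the negative roots.
Each root occurs once.
\item[(b)] Let $A$ be the symmetric matrix indexed by $\Delta$ with zero
diagonal and $A_{\delta\delta'}=-2(\delta,\delta')\geq0$ for
$\delta\neq\delta'$. Its eigenvalues are $2\cos(\pi e_j/h)$, where
$1=e_1\leq\dots\leq e_\ell=h-1$ are the exponents of $W$. The largest
eigenvalue is simple and has a positive eigenvector.
\end{itemize}
The formula for a reflection gives
\begin{equation}\label{eq:rec}
\beta_{c-1,\delta}+\beta_{c+1,\delta}
=\sum_{\delta'\in\Delta_c}A_{\delta\delta'}\beta_{c,\delta'}\qquad
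(\delta\in\Delta_{c+1}).
\end{equation}

Put $J=\{j\mid e_j<h/2\}$. Choose mutually orthogonal real eigenvectors
$v_j$ ($j\in J$) of $A$, of squared norm $2$, with eigenvalues
$2\cos(\pi e_j/h)$ and with $v_1$ positive. Changing the signs of the
$\Delta_1$-coordinates anticommutes with $A$. Therefore, for each $c$,
the restrictions $v_j|_{\Delta_c}$ are orthonormal, and their orthogonal
complement in $\R^{\Delta_c}$ consists of the vectors of $\ker A$
supported on $\Delta_c$.

For $v\in\R^\Delta$ and $x\in V_\C$, set
\[
\pi_{v,c}(x)=\sum_{\delta\in\Delta_c}v(\delta)\,(\beta_{c,\delta},x),
\qquad\pi_{j,c}=\pi_{v_j,c}.
\]
By (\ref{eq:rec}), we have
$\pi_{j,c-1}+\pi_{j,c+1}=2\cos(\pi e_j/h)\,\pi_{j,c}$. Hence there are
linear forms $X_j,Y_j$ on $V_\C$, independent of $c$, such that
\begin{equation}\label{eq:XY}
\pi_{j,c}=\ee^{\ii e_j\phi_c}X_j+\ee^{-\ii e_j\phi_c}Y_j\qquad(j\in J).
\end{equation}
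In the same way,
\begin{equation}\label{eq:ker}
\pi_{v,c+2}=-\pi_{v,c}\qquad(v\in\ker A).
\end{equation}

\subsection{Large circles in the Coxeter plane}\label{subsec:circle}

The vectors $\beta_{0,\delta}=\delta$ ($\delta\in\Delta_0$) and
$\beta_{-1,\delta}=-\delta$ ($\delta\in\Delta_1$) form a basis of $V$.
So every scalar solution of the recursion (\ref{eq:rec}) has the form
$(\beta_{c,\delta},x)$ for a unique $x$. In particular, we can define
$x(\phi)$ by
\begin{equation}\label{eq:circle}
(\beta_{c,\delta},x(\phi))=v_1(\delta)\sin(\phi-\phi_c)\qquad
(c\in\Z,\ \delta\in\Delta_c).
\end{equation}
Then $x(\phi)=x'\cos\phi+x''\sin\phi$ with $x',x''$ linearly independent.
Their span is the Coxeter plane.

Use $\ee^{\ii\phi}$ as an affine coordinate on $\PP^1$, and identify
$H^0(\PP^1,\cO(n))$ with $\T_n$. From now on, fix $\kappa\in\{0,1\}$ and
put
\[
q(\phi)=(\cos\phi)^\kappa,\qquad n=Mh-1-\kappa.
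\]
Consider the morphisms of degree two
\[
\gamma_\eps:\PP^1\longrightarrow\PP^\ell,\qquad
\phi\longmapsto[x(\phi):\eps q(\phi)].
\]
For $\kappa=0$ and $\eps\neq0$, the image is a circle of radius
proportional to $1/\eps$. For $\kappa=1$, the morphism is a double cover
of a line.

By (a) and (\ref{eq:circle}), the positive roots that vanish at a given
point of the image of $\gamma_0$ all have the same index $c$, so they are
linearly independent. Thus $\gamma_\eps$ has image in $U$ when $|\eps|$
is small. For such $\eps$, (\ref{eq:pull}) shows that the sections of
$(\gamma_\eps^*\E)(n)$ are the $\theta\in\T_n\otimes V_\C$ for which
there exist $u_\alpha\in\T_{n-2M}$ with
\begin{equation}\label{eq:system}
(\alpha,\theta(\phi))=P_\alpha\bigl(x(\phi),\eps q(\phi)\bigr)\,
u_\alpha(\phi)\qquad(\alpha\in\Phi^+).
\end{equation}
Our goal is to show that this linear system has only the zero solution
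for all but finitely many $\eps$.

\section{The Limit at Infinity}\label{sec:limit}

\subsection{First-order expansion}

Define the positive numbers
$\mu_\delta=1/\bigl(r_\delta v_1(\delta)\bigr)$ for $\delta\in\Delta$.

\begin{proposition}\label{prop:first}
Suppose that (\ref{eq:system}) has a nonzero solution for infinitely many
$\eps$. Then there exist $\theta_0,\theta_1\in\T_n\otimes V_\C$ with
$\theta_0\neq0$, and numbers $F_{c,\delta}$, such that for
$0\leq c<2h$ and $\delta\in\Delta_c$,
\begin{align}
(\beta_{c,\delta},\theta_0(\phi_c+y))
&=F_{c,\delta}\,y^M+O(y^{M+1}),\label{eq:zero}\\
(\beta_{c,\delta},\theta_1(\phi_c+y))
&=-\sigma\,\eta_c\,q(\phi_c)\,\mu_\delta F_{c,\delta}\,y^{M-1}+O(y^M).
\label{eq:one}
\end{align}
\end{proposition}

\begin{proof}
The coefficients of the system are polynomials in $\eps$, so the
hypothesis gives a nonzero solution over $\C(\eps)$. After rescaling it,
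we have a polynomial solution
\[
\theta=\theta_0+\eps\theta_1+\cdots,\qquad
u_\alpha=u_{\alpha,0}+\eps u_{\alpha,1}+\cdots
\]
that does not vanish at $\eps=0$. Comparing coefficients of $\eps^0$ and
$\eps^1$, with $x=x(\phi)$, we get
\[
(\alpha,\theta_0)=(\alpha,x)^Mu_{\alpha,0},\qquad
(\alpha,\theta_1)=(\alpha,x)^Mu_{\alpha,1}
-\sigma q\,\frac{(\alpha,\theta_0)}{(\alpha,x)}.
\]
If $\theta_0$ were zero, all $u_{\alpha,0}$ would be zero too. Hence
$\theta_0\neq0$. Now take the positive root
$\alpha=\eta_cr_\delta\beta_{c,\delta}$. By (\ref{eq:circle}) we have
$(\alpha,x(\phi_c+y))=\eta_c\mu_\delta^{-1}\sin y$, and both formulas
follow.
\end{proof}

\subsection{Exponential sums with prescribed zeros}

By (\ref{eq:XY}), the conditions (\ref{eq:zero}) and (\ref{eq:one}) lead
to problems involving just two scalar functions. Fix an integer $e$ with
$0<e<h/2$. For $X,Y\in\T_n$, put
\begin{equation}\label{eq:G}
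G_c(y)=\ee^{\ii e\phi_c}X(\phi_c+y)+\ee^{-\ii e\phi_c}Y(\phi_c+y)
\qquad(0\leq c<2h).
\end{equation}

\begin{proposition}\label{prop:fourier}
Put $n_e=h-1-\kappa-2e$.
\begin{itemize}
\item[(1)] If $M$ is even and $G_c(y)=O(y^M)$ for all $c$, then $X=Y=0$.
\item[(2)] If $M=2K+1$ and $G_c(y)=O(y^M)$ for all $c$, then there is
$p\in\T_{n_e}$ such that
\[
G_c(y)=(-1)^{Kc}p(\phi_c)\,y^M+O(y^{M+1})\quad\text{for all }c.
\]
If $p=0$, then $X=Y=0$.
\item[(3)] If $M=2K+1$ and $G_c(y)=b_c\,y^{M-1}+O(y^M)$ for all $c$, then
\[
\sum_{c=0}^{2h-1}(-1)^{(K+1)c}\,p'(\phi_c)\,b_c=0\quad
\text{for every }p'\in\T_{n_e}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
For $\lambda\in\frac n2+\Z$, define
\[
g_\lambda(y)=\frac1{2h}\sum_{c=0}^{2h-1}\ee^{-\ii\lambda\phi_c}G_c(y).
\]
Then $G_c=\sum_\lambda\ee^{\ii\lambda\phi_c}g_\lambda$, where $\lambda$
runs over representatives of the $2h$ classes modulo $2h$. Put
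\[
Z_\lambda=(\lambda-e+2h\Z)\sqcup(\lambda+e+2h\Z),\qquad
N_\lambda=Z_\lambda\cap\left[-\tfrac n2,\tfrac n2\right].
\]
The function $g_\lambda$ is a linear combination of the
$\ee^{\ii\nu y}$ with $\nu\in N_\lambda$. Up to sign, the coefficient of
$\ee^{\ii\nu y}$ is the corresponding coefficient of $X$ if
$\nu\equiv\lambda-e$, and of $Y$ if $\nu\equiv\lambda+e$. So $X=Y=0$ if
all $g_\lambda$ vanish. By the Vandermonde determinant,
\begin{equation}\label{eq:vand}
g_\lambda\neq0\quad\Longrightarrow\quad
\operatorname{ord}_{y=0}g_\lambda\leq\#N_\lambda-1.
\end{equation}
It remains to count the elements of $N_\lambda$. The gaps between
consecutive elements of $Z_\lambda$ are alternately $2e$ and $2h-2e$.

(1) Any $M+1$ consecutive elements of $Z_\lambda$ span an interval of
length $Mh>n$. So $\#N_\lambda\leq M$, and all $g_\lambda$ vanish by
(\ref{eq:vand}).

(2) Any $M+2$ consecutive elements span a length $(M+1)h>n$, so
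$\#N_\lambda\leq M+1$. A block of $M+1$ consecutive elements spans a
length $2Kh+2e$ or $2Kh+2h-2e$, and the second of these exceeds $n$. In
the first case, the midpoint $\xi$ of the block satisfies
$\lambda\equiv\xi+Kh\pmod{2h}$. The block lies in
$[-\frac n2,\frac n2]$ exactly when
\[
|\xi|\leq\tfrac n2-Kh-e=\tfrac{n_e}2.
\]
These $\xi$ are the frequencies of $\T_{n_e}$, and they are distinct
modulo $2h$. By (\ref{eq:vand}), only the corresponding functions
$g_{\xi+Kh}$ can be nonzero, and each of them is zero if its coefficient
of $y^M$ is zero. Since $\ee^{\ii Kh\phi_c}=\ii^K(-1)^{Kc}$, we obtain
\[
G_c(y)=\ii^K(-1)^{Kc}\sum_\xi\ee^{\ii\xi\phi_c}g_{\xi+Kh}(y).
\]
Taking the coefficient of $y^M$ gives $p$ and proves both claims.

(3) Let $\xi$ be a frequency of $\T_{n_e}$, and put
$\lambda=\xi+(K+1)h$. The two numbers $\xi\pm(Kh+h-e)$ belong to
$Z_\lambda$, and exactly $M-1$ elements of $Z_\lambda$ lie strictly
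between them. They lie outside $[-\frac n2,\frac n2]$, on opposite sides,
because
\[
Kh+h-e-|\xi|\geq\frac{Mh+1+\kappa}2>\frac n2.
\]
Hence $\#N_\lambda\leq M-1$. As $g_\lambda=O(y^{M-1})$, it vanishes by
(\ref{eq:vand}). Its coefficient of $y^{M-1}$ gives the assertion for
$p'=\ee^{-\ii\xi\phi}$, and these functions span $\T_{n_e}$.
\end{proof}

\section{A Toy Case}\label{sec:toy}

The role of Lemma \ref{lem:key} is easiest to see when $\ell=2$, the
roots have unit length, $S=\{1\}$ and $\kappa=0$. Then $n=h-1$, each
$\Delta_c$ has one element, and all $\mu_\delta$ equal $1$. We drop
$\delta$ from the notation.

Suppose that $\theta_0,\theta_1$ are as in Proposition \ref{prop:first}.
The determinant $\det(\theta_0,x)\in\T_{h+1}$ vanishes at the $2h$ points
$\phi_c$, so it is zero. Thus $\theta_0(\phi)=f(\phi)x(\phi)$ with
$0\neq f\in\T_{h-3}$. In other words, $\theta_0$ is a multiple of the
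Euler vector field. Equation (\ref{eq:one}) becomes
\[
(\beta_c,\theta_1(\phi_c))=-\eta_cf(\phi_c).
\]
We can write $\beta_c=\beta(\phi_c)$ with $\beta\in\T_2\otimes V_\C$. The
function $f^*\cdot(\beta,\theta_1)$ has integer frequencies of absolute
value less than $h$, so the alternating sum of its values at the $2h$
points $\phi_c$ is zero. This says that
\[
\sum_{c=0}^{2h-1}(-1)^c\eta_c\,f(\phi_c)f^*(\phi_c)=0,
\]
which contradicts Lemma \ref{lem:key}.

In higher rank there is one such sum for each simple root, and it
involves only the even or only the odd indices $c$. This is why the lemma
treats the two parities separately.

\section{Main Results}\label{sec:main}

\subsection{Splitting on conics and lines}

\begin{proposition}\label{prop:vanish}
Assume that $M$ is even or $\sigma\neq0$. Then, for $\kappa=0$ and for
$\kappa=1$, the system (\ref{eq:system}) has only the zero solution for
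all but finitely many $\eps$.
\end{proposition}

\begin{proof}
Suppose not, and take $\theta_0\neq0$ and $\theta_1$ from Proposition
\ref{prop:first}.

Let $v\in\ker A$. By (\ref{eq:ker}), the functions
$\pi_{v,c}(\theta_0)\in\T_n$ with $c$ of a fixed parity agree up to sign.
By (\ref{eq:zero}), this function has zeros of order at least $M$ at $h$
distinct points of $\PP^1$. It vanishes, since $Mh>n$. The orthogonal
decomposition of $\R^{\Delta_c}$ in \S\ref{subsec:orbits} now gives
\begin{equation}\label{eq:expand}
(\beta_{c,\delta},\theta_0)=\sum_{j\in J}v_j(\delta)\,\pi_{j,c}(\theta_0).
\end{equation}
By (\ref{eq:XY}), the functions $\pi_{j,c}(\theta_0(\phi_c+y))$ and
$\pi_{j,c}(\theta_1(\phi_c+y))$ have the form (\ref{eq:G}) with $e=e_j$.

If $M$ is even, then (\ref{eq:zero}) and Proposition
\ref{prop:fourier}\,(1) show that all $\pi_{j,c}(\theta_0)$ vanish. So
$\theta_0=0$ by (\ref{eq:expand}), a contradiction.

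Now let $M=2K+1$, so that $\sigma\neq0$. Proposition
\ref{prop:fourier}\,(2) provides $p_j\in\T_{h-1-\kappa-2e_j}$ for each
$j\in J$, and these are not all zero. Put
\[
f_\delta=\sum_{j\in J}v_j(\delta)\,p_j\in\T_{h-3-\kappa}\qquad
(\delta\in\Delta).
\]
The $v_j$ are linearly independent, so some $f_\delta$ is nonzero. By
(\ref{eq:expand}), we have $F_{c,\delta}=(-1)^{Kc}f_\delta(\phi_c)$.
Hence (\ref{eq:one}) yields
$\pi_{j,c}(\theta_1(\phi_c+y))=b_{j,c}\,y^{M-1}+O(y^M)$, where
\[
b_{j,c}=-\sigma(-1)^{Kc}\eta_c\,q(\phi_c)
\sum_{\delta\in\Delta_c}\mu_\delta\,v_j(\delta)\,f_\delta(\phi_c).
\]
Apply Proposition \ref{prop:fourier}\,(3) with $p'=p_j^*$, and sum over
$j\in J$. The $v_j$ are real, so $\sum_jv_j(\delta)p_j^*=f_\delta^*$.
After dividing by $-\sigma$, we obtain
\[
\sum_{r=0}^1\ \sum_{\delta\in\Delta_r}\mu_\delta
\sum_{\substack{0\leq c<2h\\ c\equiv r\bmod2}}
(-1)^c\eta_c\,q(\phi_c)\,f_\delta(\phi_c)f_\delta^*(\phi_c)=0.
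\]
All $\mu_\delta$ are positive. By Lemma \ref{lem:key}, the innermost sum
has positive real part whenever $f_\delta\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a small $\eps\neq0$ outside the finite exceptional sets of
Proposition \ref{prop:vanish}. Write
$\gamma_\eps^*\E\cong\bigoplus_j\cO(-n_j)$. Since $\gamma_\eps$ has degree
two, $\sum_jn_j=\ell Mh$. The proposition says that every $n_j$ exceeds
$n=Mh-1-\kappa$.

For $\kappa=0$, this forces $n_j=Mh$ for all $j$. Lemma \ref{lem:test}
gives (1) and (3).

For $\kappa=1$, the morphism $\gamma_\eps$ is a double cover of a line
$L$. If $\E|_L\cong\bigoplus_j\cO(-d_j)$, then $n_j=2d_j>Mh-2$. When $Mh$
is even, it follows that $d_j\geq Mh/2$, and hence $d_j=Mh/2$ for all
$j$. Lemma \ref{lem:test} gives (2).
\end{proof}

\begin{remark}
The proof applies unchanged if $S$ is replaced by sets $S_\alpha$ of a
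common size $M$ that depend on $\alpha$. For odd $M$, one needs the sum
of the elements of $S_\alpha$ to be a positive number depending only on
the $W$-orbit of $\alpha$. These sums are then absorbed into the weights
$\mu_\delta$.
\end{remark}

\subsection{Roots and degrees}

\begin{proof}[Proof of Corollary \ref{cor:real}]
If $a+b=0$, the cone is free \cite{yos-char}, and the claim is Terao's
factorization theorem. Otherwise, after applying $x\mapsto-x$ if
necessary, we may assume that $a+b\geq1$. Then $a\leq1\leq b$. All roots
have real part $Mh/2$ by Theorem \ref{thm:RH}, and all Harder--Narasimhan
slopes equal $-Mh/2$ by Theorem \ref{thm:main}.
\end{proof}

Semistability also gives information on the roots in cases that Theorem
\ref{thm:RH} does not cover.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:main}, the roots
$\rho_1,\dots,\rho_\ell$ of $\chi(\A_\Phi^S,t)$ satisfy
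$\sum_j(\rho_j-Mh/2)^2\leq0$. In particular, either
$\chi(\A_\Phi^S,t)=(t-Mh/2)^\ell$ or some root is not real.
\end{corollary}

\begin{proof}
We have $c_1(\E)=-\sum_j\rho_j$ and $c_2(\E)=\sum_{i<j}\rho_i\rho_j$; see
\cite{ds}. Bogomolov's inequality for semistable sheaves \cite{hl} states
that $2\ell c_2(\E)-(\ell-1)c_1(\E)^2\geq0$. Its left-hand side equals
$-\ell\sum_j(\rho_j-Mh/2)^2$.
\end{proof}

Write $\iota_\alpha$ for contraction with $\alpha$. A polynomial
$r$-vector field $\omega$ on $V_\C$ is \emph{tangent} to $\A_\Phi^S$ if
$\iota_\alpha\omega$ vanishes on every $H_{\alpha,s}$. Its degree is the
largest degree of its coefficients.

\begin{corollary}\label{cor:degree}
Under the assumptions of Theorem \ref{thm:main}, every nonzero polynomial
$r$-vector field tangent to $\A_\Phi^S$ has degree at least $rMh/2$.
\end{corollary}

\begin{proof}
Let $d$ be the degree. By (\ref{eq:local}), and because the $P_\alpha$
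are pairwise coprime, the homogenized field is a section of
$(\bigwedge^r\E)(d)$ over $U$. On a general conic this section is
nonzero, and the bundle is a sum of copies of $\cO_{\PP^1}(2d-rMh)$.
\end{proof}

\begin{remark}
The bound is attained by the Shi arrangements. It is also attained by the
Linial arrangement of type $B_2$, with lines $x_1=1$, $x_2=1$ and
$x_1\pm x_2=1$. The field
$(x_2-1)\bigl((x_1-1)\partial_1+x_2\partial_2\bigr)$ is tangent to these
lines and has degree $2=h/2$. So ``semistable'' cannot be replaced by
``stable'' in Theorem \ref{thm:main}.
\end{remark}

\subsection{Stability}

In this subsection, $S=[1-k,k+m]$ with $k\geq0$ and $m\geq2$ even. Thus
$M=2k+m$ is even. We begin with type $A_2$, where the complete resolution
is given in \cite{afv}. Only the following estimate is needed.

\begin{lemma}\label{lem:A2}
A nonzero polynomial vector field tangent to $\A_{A_2}^S$ has degree
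greater than $3M/2$.
\end{lemma}

\begin{proof}
Use the simple roots as coordinates $x_1,x_2$, and put
$P(t)=\prod_{s\in S}(t-s)$. A tangent field of degree at most $3M/2$ has
components $P(x_1)f_1$ and $P(x_2)f_2$, where
\[
P(x_1)f_1+P(x_2)f_2=P(x_1+x_2)f_3,\qquad\deg f_i\leq M/2.
\]
Let $b=k+m$. Consider the integer points $(b-i,b-j)$ with $i,j\geq0$ and
$i+j\leq b-1$. Their coordinates lie in $S$, and the sum of their
coordinates does not. So $f_3$ vanishes at these points. They form an
interpolation set for polynomials of degree at most $b-1$, and
$M/2\leq b-1$. Hence $f_3=0$. Then $P(x_2)$ divides $f_1$, so
$f_1=f_2=0$.
\end{proof}

We also use the structure of the module
\[
D=\{\theta\in\C[V]\otimes V_\C\mid
(\alpha,x)^M\text{ divides }(\alpha,\theta)
\text{ for all }\alpha\in\Phi^+\}.
\]
For even $M$, it is known \cite{ter-multi,yos-prim} that
$D=\C[V]\otimes B$. Here $B$ is the homogeneous part of degree $Mh/2$,
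and $B\cong V_\C$ as a $W$-module.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Suppose that $\E$ is not stable. By Theorem \ref{thm:main}, it has a
saturated subsheaf of slope $-Mh/2$ and rank $r$, with $0<r<\ell$. The
determinant of this subsheaf gives a nonzero homogeneous element
\[
\omega\in\C[V][z]\otimes\textstyle\bigwedge^rV_\C
\]
of degree $rMh/2$, such that $P_\alpha$ divides $\iota_\alpha\omega$ for
all $\alpha\in\Phi^+$. By Corollary \ref{cor:degree}, $z$ does not divide
$\omega$. So $\omega_0=\omega|_{z=0}$ is nonzero, and $(\alpha,x)^M$
divides $\iota_\alpha\omega_0$ for all $\alpha$. This condition says that
$\omega_0$ lies in the free module $\bigwedge^rD$ in codimension one,
hence everywhere. By its degree,
$\omega_0\in\bigwedge^rB\cong\bigwedge^rV_\C$.

Let $V'\subset V$ be a plane such that $\Phi'=\Phi\cap V'$ is of type
$A_2$. Let $V''$ be its orthogonal complement and $W'$ the Weyl group of
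$\Phi'$. Let $B'\cong V'_\C$ be the analogue of $B$ for $\Phi'$; it has
degree $3M/2$.

Consider the component $\omega'$ of $\omega$ with values in
$V'_\C\otimes\bigwedge^{r-1}V''_\C$. Expand it in a homogeneous basis of
$\C[V'']\otimes\bigwedge^{r-1}V''_\C$. The coefficients are homogenized
vector fields tangent to $\A_{\Phi'}^S$. By Lemma \ref{lem:A2}, each
nonzero one has degree greater than $3M/2$. Therefore, when
$\omega'|_{z=0}$ is written in a basis of
$B'\otimes\bigwedge^{r-1}V''_\C$, its coefficients vanish on $V''$.

Choose a point of $V''$ at which only the roots in $\Phi'$ vanish. Near
this point, $D$ is freely generated by $B'\oplus V''_\C$. Passing to the
fiber gives an isomorphism $B\cong B'\oplus V''_\C$ of $W'$-modules. We
have just shown that $\omega_0$ has no component in
$B'\otimes\bigwedge^{r-1}V''_\C$. This subspace is the isotypic component
of the two-dimensional irreducible representation of $W'$. So, as an
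element of $\bigwedge^rV_\C$, the vector $\omega_0$ lies in
\[
\textstyle\bigwedge^rV''_\C\ \oplus\
\bigl(\bigwedge^2V'_\C\otimes\bigwedge^{r-2}V''_\C\bigr).
\]
It is therefore annihilated by $\so(V')$.

Since $\ell\geq3$, the system $\Phi$ contains an irreducible simply-laced
subsystem of rank $\ell$. This is $\Phi$ itself, or $D_\ell$ for the
types $B_\ell$, $C_\ell$ and $F_4$ (with $D_3=A_3$). Every edge of its
Dynkin diagram spans a plane $V'$ of the kind considered above. The
corresponding algebras $\so(V')$ generate $\so(V)$. To see this, add the
vertices of the connected diagram one at a time, and use that $\so(\R^i)$
is a maximal subalgebra of $\so(\R^{i+1})$ for $i\geq2$. Thus $\omega_0$
is a nonzero $\so(V)$-invariant in $\bigwedge^rV_\C$. No such invariant
exists for $0<r<\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abe-a2}
T.~Abe, The stability of the family of $A_2$-type arrangements.
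\emph{J. Math. Kyoto Univ.} \textbf{46} (2006).

\bibitem{abe-b2}
T.~Abe, The stability of the family of $B_2$-type arrangements.
\emph{Comm. Algebra} \textbf{37} (2009).

\bibitem{af}
T.~Abe, D.~Faenzi, On the projective dimension of some deformations of
Weyl arrangements. arXiv:2601.10466.

\bibitem{afv}
T.~Abe, D.~Faenzi, J.~Vall\`es, Logarithmic bundles of deformed Weyl
arrangements of type $A_2$. \emph{Bull. Soc. Math. France} \textbf{144}
(2016).

\bibitem{ath}
C.~A.~Athanasiadis, Extended Linial hyperplane arrangements for root
systems and a conjecture of Postnikov and Stanley.
\emph{J. Algebraic Combin.} \textbf{10} (1999), 207--225.

\bibitem{bour}
N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 4--6}.
Springer, 2002.

\bibitem{ds}
G.~Denham, M.~Schulze, Complexes, duality and Chern classes of
logarithmic forms along hyperplane arrangements.
\emph{Adv. Stud. Pure Math.} \textbf{62} (2012), 27--57.

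\bibitem{hl}
D.~Huybrechts, M.~Lehn, \emph{The Geometry of Moduli Spaces of Sheaves},
2nd ed. Cambridge University Press, 2010.

\bibitem{ps}
A.~Postnikov, R.~P.~Stanley, Deformations of Coxeter hyperplane
arrangements. \emph{J. Combin. Theory Ser. A} \textbf{91} (2000),
544--597.

\bibitem{ste}
R.~Steinberg, Finite reflection groups.
\emph{Trans. Amer. Math. Soc.} \textbf{91} (1959), 493--504.

\bibitem{tam}
S.~Tamura, Postnikov--Stanley Linial arrangement conjecture.
arXiv:2012.05634.

\bibitem{ter-fac}
H.~Terao, Generalized exponents of a free arrangement of hyperplanes and
Shepherd--Todd--Brieskorn formula. \emph{Invent. Math.} \textbf{63}
(1981), 159--179.

\bibitem{ter-multi}
H.~Terao, Multiderivations of Coxeter arrangements.
\emph{Invent. Math.} \textbf{148} (2002), 659--674.

\bibitem{yos-prim}
M.~Yoshinaga, The primitive derivation and freeness of multi-Coxeter
arrangements. \emph{Proc. Japan Acad. Ser. A} \textbf{78} (2002),
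116--119.

\bibitem{yos-char}
M.~Yoshinaga, Characterization of a free arrangement and conjecture of
Edelman and Reiner. \emph{Invent. Math.} \textbf{157} (2004), 449--454.

\bibitem{yos-surv}
M.~Yoshinaga, Freeness of hyperplane arrangements and related topics.
\emph{Ann. Fac. Sci. Toulouse Math.} \textbf{23} (2014), 483--512.

\bibitem{yos-worp}
M.~Yoshinaga, Worpitzky partitions for root systems and characteristic
quasi-polynomials. \emph{Tohoku Math. J.} \textbf{70} (2018), 39--63.

\bibitem{yos-exc}
M.~Yoshinaga, Characteristic polynomials of Linial arrangements for
exceptional root systems. arXiv:1610.07841.

\end{thebibliography}

\end{document}
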